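\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Almost Optimal $\ell_2$ Heavy Hitters in Streams\\ with Arbitrary Expirations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
In the expiration streaming model, every item arrives with its own expiration time, and queries concern only the items that are still active. The model generalizes sliding windows, where items expire in the order of arrival. For sliding windows, $\ell_2$ heavy hitters can be found in $\widetilde{\O}(\eps^{-2}\log n)$ memory words, which is almost optimal~\cite{BGL18,FSW25}. Blank et al.~\cite{Blank25} left $\ell_2$ point queries and $\ell_2$ heavy hitters open for arbitrary expirations. A general method of Tirthapura and Woodruff~\cite{TW15} applies to this setting, but it exceeds the sliding-window bound by a factor polynomial in $\eps^{-1}$ and $\log n$.

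We design a sketch that estimates any coordinate of the active frequency vector $f$ with error $\eps\norm{f}_2$ and failure probability $\delta$ in
\[
\O\bigl(\eps^{-2}\cdot\log n\cdot(\log\eps^{-1}+\log^2\log n)\cdot\log\delta^{-1}+\log^4 n\bigr)
\]
words, and we show that $\Omega(\eps^{-2}\log n)$ words are necessary. Hence, apart from an additive term independent of $\eps$, heavy hitters under arbitrary expirations cost almost the same as in sliding windows. We also estimate the second frequency moment in $\eps^{-2}\operatorname{polylog} n$ words, improving the dependence on $\eps$ from $\eps^{-4}$ to the optimal one.

Our main technical contribution is an eviction rule for sampled items. All sampling rates share one ordered list, and an entry loses credit at a speed exponential in the number of randomly chosen \emph{markers} before it. The exponential speed keeps the list short and serves all query times at once. The random choice of markers stops an entry from causing its own eviction.

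\section{Introduction}\label{sec:intro}

A \emph{point query} asks for the frequency $f_a$ of a key $a$ in a data stream, and the \emph{heavy hitters} are the keys whose frequency is a large fraction of a norm of $f$. Since CountSketch~\cite{CCF04}, the standard target has been the $\ell_2$ norm. It is much more sensitive than the $\ell_1$ norm: a key that occurs $\sqrt n$ times among $n$ otherwise distinct items is heavy in $\ell_2$ and negligible in $\ell_1$.

Data often stay relevant for a limited time. The sliding-window model~\cite{DGIM02} gives all items the same lifetime, but certificates, leases, and cache entries each have their own. Blank et al.~\cite{Blank25} formalized this as the \emph{expiration model}. The same difficulty arises in sliding windows when items are delivered out of order~\cite{BT07,CKT08}, and for \emph{correlated aggregates}~\cite{TW15}, where a query selects items by a threshold on a second attribute. In all three settings, a new item may land anywhere in the order of expirations, so the stream cannot be cut into blocks that expire one after another.

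Blank et al.\ obtained frequency estimates with $\ell_1$-type error. Among their open questions~\cite[Section~1.1]{Blank25} are CountSketch-type bounds for $\ell_2$ point queries and $\ell_2$ heavy hitters, as known for sliding windows.

\subsection{Our results}

The stream consists of at most $n$ items. Item $i$ has a key $a_i\in[n]$ and an expiration $e_i\in[n]$, the last time at which it is active. A query specifies a time $\tau$, and $f(\tau)$ is the frequency vector of the items with $e_i\ge\tau$. All norms are Euclidean.

\begin{theorem}\label{thm:main}
For any $0<\eps\le 1/2$ and $1/n\le\delta\le 1/2$, there is a randomized one-pass algorithm that uses
\[
\O\bigl(\eps^{-2}\cdot\log n\cdot(\log\eps^{-1}+\log^2\log n)\cdot\log\delta^{-1}+\log^4 n\bigr)
\]
words and, for any query $(a,\tau)$, returns an estimate $\hat f_a(\tau)$ with
\[
\pr\Bigl[\,\lvert\hat f_a(\tau)-f_a(\tau)\rvert>\eps\norm{f(\tau)}\,\Bigr]\le\delta .
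\]
With $\log\delta^{-1}$ replaced by $\log(1/(\eps\delta))$ in the space bound, the guarantee for a given $\tau$ holds for all keys simultaneously.
\end{theorem}

\begin{cor}\label{cor:hh}
In the latter space, for any $\tau$ with $f(\tau)\neq0$, one can with probability at least $1-\delta$ report all keys with $f_a(\tau)\ge\eps\norm{f(\tau)}$ and no key with $f_a(\tau)\le\frac\eps2\norm{f(\tau)}$.
\end{cor}

The first term of the space bound is almost tight even for a single query.

\begin{theorem}\label{thm:lower}
For $n^{-1/4}\le\eps\le1/3$, answering one point query with error $\eps\norm{f(\tau)}$ and success probability $2/3$ requires $\Omega(\eps^{-2}\log^2 n)$ bits.
\end{theorem}

One component of the sketch also yields the second frequency moment.

\begin{theorem}\label{thm:f2}
For $\eps$ and $\delta$ as in Theorem~\ref{thm:main}, there is a one-pass algorithm that uses
$\O(\eps^{-2}\log^3 n\cdot(\log n+\log^2\eps^{-1}\log\delta^{-1}))$
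words and, for any $\tau$, estimates $\norm{f(\tau)}^2$ within a factor of $1\pm\eps$ with probability at least $1-\delta$.
\end{theorem}

\subsection{Comparison to previous results and lower bounds}

\paragraph{Comparison to previous algorithms}
The closest earlier work is by Tirthapura and Woodruff~\cite{TW15}. They maintain adaptive partitions of the expiration axis with a sketch for every part. This gives the second moment in $\eps^{-4}\operatorname{polylog}n$ words, and heavy hitters by adding a frequency sketch to every part. We use a variant of their partitions, but in Theorem~\ref{thm:main} only with constant accuracy. This is the source of the additive term. See Table~\ref{tab:comparison} for an overview.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Model & Words & Reference\\
\midrule
Insertions only & $\O(\eps^{-2}\log\eps^{-1})$ & \cite{BPTree}\\
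Sliding windows & $\widetilde{\O}(\eps^{-2}\log n)$ and $\Omega(\eps^{-2}\log n)$ & \cite{BGL18,FSW25}\\
Arbitrary expirations & $\operatorname{poly}(\eps^{-1},\log n)$ & \cite{TW15}\\
Arbitrary expirations & $\widetilde{\O}(\eps^{-2}\log n)+\O(\log^4n)$ & Corollary~\ref{cor:hh}\\
\bottomrule
\end{tabular}
\caption{Space for $\ell_2$ heavy hitters with constant failure probability. The notation $\widetilde{\O}$ hides factors polynomial in $\log\eps^{-1}$ and $\log\log n$.}
\label{tab:comparison}
\end{table}

\paragraph{Comparison to lower bounds}
For constant $\delta$ and $n^{-1/4}\le\eps\le\log^{-3/2}n$, Theorems~\ref{thm:main} and~\ref{thm:lower} differ by a factor of $\O(\log\eps^{-1}+\log^2\log n)$. For much larger $\eps$, the additive term dominates, and we do not claim optimality. In Theorem~\ref{thm:f2}, the factor $\eps^{-2}$ is necessary even without expirations~\cite{Woo04}, but we do not claim that the logarithmic factors are. Finally, CountSketch bounds its error by the norm of $f$ without its largest coordinates. This is impossible here: with a single key it would mean exact counting, which needs $\Omega(n)$ bits~\cite{DGIM02,Blank25}.

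\subsection{Organization of the paper}
Section~\ref{sec:overview} explains the ideas and their relation to earlier techniques. Section~\ref{sec:description} defines the sketch and proves its basic properties. Section~\ref{sec:analysis} proves the three theorems, and Section~\ref{sec:discussion} lists open problems.

\subsection{Further related work}

\paragraph{Out-of-order streams}
Frequent items with $\ell_1$ error in out-of-order windows were studied by Cormode, Korn, and Tirthapura~\cite{CKT08} and by Chan, Lam, Lee, and Ting~\cite{CLLT11}. Counting the active items is equivalent to rank estimation with relative error~\cite{Blank25}, for which almost optimal sketches are known~\cite{GSWY25,DV26}.

\paragraph{Sampling-based heavy hitters}
Sampling an item and counting its later copies is known as sample-and-hold~\cite{EV02}. Variants that drop slowly growing counters have been used for large frequency moments~\cite{BO13} and for $\ell_2$ heavy hitters~\cite{JWZ24,VY25}. These algorithms do not handle expirations.

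\subsection{Preliminaries}

\begin{itemize}
\item We assume that $n=2^L$ is known and larger than a suitable constant. A word has $\Theta(L)$ bits. We assume $\eps\ge1/n$, as otherwise the whole stream fits in memory.
\item The stream and the query do not depend on the coins of the algorithm.
\item Item $t$ is processed in \emph{step} $t$, and $f^t(\tau)$ is the vector $f(\tau)$ after this step.
\item The \emph{norm of a set of items} is the norm of its frequency vector. As frequencies are non-negative, the squared norm of a disjoint union is at least the sum of the squared norms. A set of $m$ items has norm between $\sqrt m$ and $m$.
\end{itemize}

\begin{fact}[\cite{AMS99}]\label{fact:ams}
A vector $\sigma$ of $4$-wise independent uniform signs can be stored in $\O(1)$ words and satisfies $\E\langle\sigma,v\rangle^2=\norm v^2$ and $\E\langle\sigma,v\rangle^4\le3\norm v^4$. For any constant $c$, this gives a linear \emph{norm sketch} of $\O(L)$ words that estimates the norm of a fixed frequency vector within a factor of $1\pm0.1$ with probability at least $1-n^{-c}$.
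\end{fact}

\begin{fact}[Chebyshev and Chernoff bounds]\label{fact:bin}
A binomial variable with mean $\lambda$ is at most $\lambda/2$ with probability at most $\min(4/\lambda,e^{-\lambda/8})$.
\end{fact}

\section{Technical overview and comparison to prior work}\label{sec:overview}

This section is informal and ignores constants and doubly logarithmic factors. The proofs do not depend on it.

\subsection{Basic sketch design}
Say that a time $\tau$ is on \emph{level} $b$ if $\eps\norm{f(\tau)}\approx2^b$. On this level it is natural to sample items with probability $2^{-b}$. There may be far too many samples, but only about $\sum_a f_a^2/4^b\approx\eps^{-2}$ \emph{pairs} of samples share a key. We can therefore afford to keep the samples of every key that was sampled twice. We keep them in a \emph{store}, with their exact expirations, and answer queries from it.

The difficulty is to hold the first sample of a heavy key until the second arrives. For this purpose, each sample gets a \emph{watcher}. As in the Misra--Gries summary~\cite{MG82}, a watcher earns credit from later copies of its key, is charged over time, and is evicted when its credit runs out. With sampling probability $2^{-b}$, the total credit earned from items active at time $\tau$ is about $\norm{f(\tau)}^2/2^b\approx\eps^{-2}2^b$. If every charge to a watcher is matched by charges to $k\approx\eps^{-2}$ others, a heavy key is charged only about $2^b$ in total, and it can pay.

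\subsection{Exponential charging}
The matching charges must hit watchers that are active at the unknown time $\tau$. We therefore sort the watchers by decreasing expiration and let the charge double after every $k$ of them. Any charge is then matched by the $k$ preceding watchers, whatever $\tau$ is. Charges start at $1/\operatorname{poly}(n)$, so nothing survives beyond position $\O(k\log n)$. This is a continuous form of the compaction schedule of Cormode, Karnin, Liberty, Thaler, and Vesel\'y~\cite{CKLTV23}, in which consecutive sections of a buffer are compacted with geometrically growing frequency.

One list per level would cost another factor of $\log n$. For quantiles, Gribelyuk, Sawettamalya, Wu, and Yu~\cite{GSWY25} showed that levels can share one logarithmic budget. Domes and Vesel\'y~\cite{DV26} achieve this with markers placed among the stored items and an accounting that spans several levels. We use both features in a different form. We concatenate the lists, with lower levels first, and double the charge at every marker. While $\tau$ is on level $b$, all watchers of lower levels are active at time $\tau$, so they can match the charges on level $b$.

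\subsection{Two obstacles}
First, a small total charge is not enough. In a full list, the arrival of a watcher could trigger exactly the charge that evicts it. We need the charges to be independent of which copy of the heavy key was sampled. So a watcher becomes a marker only with probability $1/k$, and only markers affect others. The watcher that we analyze is most likely never a marker.

Second, the credit that a watcher has earned depends on $\tau$. To describe it up to a constant factor takes $\log n$ expirations. We round these to a \emph{grid} of $\operatorname{polylog}n$ points, so that together they fit in $\O(\log\log n)$ words.

\section{Description of the algorithm}\label{sec:description}

We use the parameters
\[
\kappa=\lceil2^{36}\eps^{-2}\rceil,\qquad
\mu=\lceil1+\ln\kappa\rceil,\qquad
\gamma=\lceil8\ln(200L)\rceil,
\]
and we let $k$ be the smallest power of two that is at least $\max(2^{16}\gamma\kappa,\,2^8(L+1))$. Each step updates the grid and the levels, then the store, and then the watchers. We describe one \emph{copy} of the store and the watchers. The final algorithm runs several independent copies over a common grid.

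\subsection{The grid}\label{sec:grid}

The grid has an accuracy parameter $0<\eta\le1$. Let $Q=\lceil(12L/\eta)^2\rceil$. For each $j=0,\dots,L+2$ we maintain a \emph{digest}, following the splitting technique of~\cite{SBAS04,BT07,TW15}.

Digest $j$ holds disjoint \emph{open} dyadic intervals of $[n]$, each with a norm sketch of the items \emph{assigned} to it. Initially, $[n]$ is open. A new item is assigned to the open interval that contains its expiration, if there is one. If the estimated norm of this interval is then at least $2^j$, the interval is \emph{closed} and its two halves are opened with empty sketches. A closed singleton is instead reopened with an empty sketch.

Of the closed intervals, we remember only the $Q$ largest left endpoints, with multiplicity. The \emph{cutoff} $z_j$ is the $Q$-th largest, or $0$ if there are fewer. After each item, we discard the open intervals contained in $[1,z_j]$. Thus $z_j$ never decreases, and the open intervals always cover $(z_j,n]$.

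The \emph{grid} $P_t$ after step $t$ consists of $n$, the nonzero cutoffs, the right endpoints of all open intervals, and the $Q$ largest expirations so far (counted with multiplicity).

\begin{defn}[Rounding]
Set $\tilde e_i(i-1)=e_i$. For $t\ge i$, the \emph{rounded expiration} $\tilde e_i(t)$ is the smallest point of $P_t$ that is at least $\tilde e_i(t-1)$. Let $\tilde f^t(\tau)$ be the frequency vector of the items $i\le t$ with $\tilde e_i(t)\ge\tau$.
\end{defn}

Rounded expirations never decrease, so $\tilde f^t(\tau)\ge f^t(\tau)$ in every coordinate.

\subsection{The levels}

For Theorem~\ref{thm:main} we take $\eta=0.1$. For each $p\in P_t$ we keep a norm sketch of the items with $\tilde e_i(t)=p$. These sketches share one linear map, independent of the grid. When $p$ leaves the grid, its sketch is added to that of the point to which $p$ is rounded. Summing the sketches of the points $p\ge\tau$ gives an estimate $\nu_t(\tau)$ of $\norm{\tilde f^t(\tau)}$.

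For $b=0,\dots,L$, the \emph{threshold} $\theta_b(t)$ is the largest $\tau$ such that $\nu_s(\tau)\ge2^b\sqrt\kappa$ for some $s\le t$, or $0$ if there is none. It is non-decreasing in $t$ and non-increasing in $b$. The \emph{level} of $\tau$ in step $t$ is
\[
\ell_t(\tau)=\min\{b:\theta_b(t)<\tau\},
\]
which is non-decreasing in $t$.

\subsection{The store}

Each item $i$ draws an independent \emph{priority} $u_i$ uniformly from $\{1/n,2/n,\dots,1\}$. Its \emph{height} is $b_i=\lfloor\log_2(1/u_i)\rfloor$, so $\pr[b_i\ge b]=2^{-b}$ for $0\le b\le L$. An item is always kept together with its index and priority.

\begin{defn}[Chain]
Let $q_{b,s}=\min(1,\lfloor\sqrt{\mu s}\rfloor\,2^{-b})$. For a set $X$ of items with a common key, the \emph{chain} $C_b(X)$ is the set of items accepted by the following scan of $X$ in the order of arrival: if $s-1$ items have been accepted so far, accept the current item $i$ if and only if $u_i\le q_{b,s}$.
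\end{defn}

Note that $C_b(X)$ contains all items of $X$ of height at least $b$, and that $C_0(X)=X$.

\subsubsection{Updates}
The store is a set $R$ of items. The \emph{candidates} in step $t$ are the items of $R$, the owners of the current watchers (defined below), and item $t$. For every key $a$ and every $b$, we compute the chain $C_b$ of the candidates with key $a$ and expiration larger than $\theta_b(t)$. This chain is \emph{retained} if $b=0$ or if it has at least two items. The new store is the union of the retained chains.

\subsubsection{Answering queries}
For a query $(a,\tau)$ after step $t$, let $h=\ell_t(\tau)$. Let $s$ be the size of the chain $C_h$ of the items in $R$ with key $a$ and expiration at least $\tau$. If $h\ge1$ and $s\le1$, the copy returns $0$. Otherwise it returns the Morris-type estimate~\cite{Mor78}
\[
A_h(s)=\sum_{j=1}^{s}1/q_{h,j}.
\]

\subsection{The watchers}

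A watcher has an \emph{owner} item $i$, whose key and height it shares. It also has a \emph{phase} $r\in\{0,\dots,L\}$, a \emph{position} $p\in[n]$, a \emph{credit}, and a \emph{table} with rows $1,\dots,L$, each holding at most two grid points. When a watcher starts phase $r$, its credit is set to $2^r$ and it draws a fresh \emph{marker bit}, equal to one with probability $1/k$. If the bit is one, the watcher is a \emph{marker} for the duration of this phase.

We call the tuple $(b_i,p,r,i)$ an \emph{entry}. All watchers form one list, sorted by increasing height, then by decreasing position, then by increasing phase, and finally by the owner. Step $t$ proceeds as follows.

\begin{enumerate}[label=(W\arabic*)]
\item Round all values in the tables up to $P_t$. For every watcher with key $a_t$ and every row $r$, independently \emph{sample} item $t$ into the row with probability $\min(1,\gamma2^{-r})$. This inserts $\tilde e_t(t)$, and the row keeps its two largest values, with multiplicity.
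\item Create a watcher with owner $t$, starting phase $0$ at position $e_t$ with an empty table. Then, for every $b$, delete the watchers of height $b$ with position at most $\theta_b(t)$.
\item Sweep the list from its beginning. Let the current entry be $(b,p,r,i)$, and let $m$ be the number of markers \emph{passed} so far in this sweep. Subtract the \emph{charge}
\[
\frac{2^m}{4^b\,n^2}
\]
from the credit. If the credit stays positive, the entry is passed. Otherwise phase $r$ ends. In that case, if $r<L$ and row $r+1$ holds two values $v,v'$ with $p'=\min(p,v,v')>\theta_b(t)$, the watcher starts phase $r+1$ at position $p'$. If not, it is deleted.
\end{enumerate}

The entry of a new phase comes later in the order than the old one, so the same sweep meets it again. The store never affects the watchers.

\subsection{Basic observations}

We first check that repeated rounding moves few items across any given time.

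\begin{lemma}[The grid]\label{lem:grid}
The grid has $\O(\eta^{-2}L^3)$ points and is maintained in $\O(\eta^{-2}L^4)$ words. With probability at least $1-n^{-3}$, we have $\norm{\tilde f^t(\tau)-f^t(\tau)}\le\eta\norm{f^t(\tau)}$ for all $t$ and $\tau$.
\end{lemma}

\begin{proof}
In digest $j$, each boundary between consecutive open intervals is the midpoint of a different closed interval. That interval either has its left endpoint above $z_j$, which holds for fewer than $Q$ closed intervals, or contains both $z_j$ and $z_j+1$, which holds for at most $L$. So there are at most $Q+L$ open intervals, and the size bounds follow.

The items assigned to an interval are those from some range of steps whose expiration lies in it. There are at most $2n^3$ such sets, and they are determined by the stream. By Fact~\ref{fact:ams}, with probability at least $1-n^{-3}$ all their norms are estimated within a factor of two. Then every interval of digest $j$ has norm at most $2^{j+1}+1\le3\cdot2^j$, and every closed one has norm at least $2^{j-1}$.

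Fix $t$ and $\tau$, and call item $i$ \emph{crossing} if $e_i<\tau\le\tilde e_i(t)$. Let $j$ be the first digest with $z_j<\tau$ after step $t$. It exists, since digest $L+2$ never closes an interval. Let $r_i$ be the right endpoint of the interval to which digest $j$ assigned item $i$, or $0$ if there was none. From step $i$ on, $\max(r_i,z_j)$ is a grid point, is at least $e_i$, and never decreases. It therefore bounds the rounded expiration of $i$ from above. Hence every crossing item was assigned to an interval containing both $\tau-1$ and $\tau$. There are at most $L$ such intervals, each opened at most once, so the crossing items have norm at most $3L2^j$.

If $j>0$, digest $j-1$ has closed $Q$ intervals inside $[\tau,n]$. Their sets of items are disjoint, so $\norm{f^t(\tau)}\ge2^{j-2}\sqrt Q\ge3L2^j/\eta$. If $j=0$ and at least $Q$ items have expiration at least $\tau$, then $\norm{f^t(\tau)}\ge\sqrt Q\ge3L/\eta$. In the remaining case, the largest expiration below $\tau$ has been a grid point in every step in which it existed. It never decreases, so no item is crossing.
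\end{proof}

Let $\mathcal G$ be the event that the bound of Lemma~\ref{lem:grid} holds and that all estimates $\nu_t(\tau)$ are correct within a factor of $1\pm0.1$. Then $\pr[\mathcal G]\ge1-2n^{-3}$.

\begin{obs}[Levels]\label{obs:levels}
On $\mathcal G$, we have $0.9\norm{f^t(\tau)}\le\nu_t(\tau)\le1.21\norm{f^t(\tau)}$ and $\theta_L(t)=0$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item if $\tau\le\theta_b(t)$, then $\norm{f^t(\tau)}\ge2^{b-1}\sqrt\kappa$;
\item if $\tau>\theta_b(t)$, then $\norm{f^t(\tau)}\le\norm{\tilde f^t(\tau)}\le2^{b+1}\sqrt\kappa$.
\end{enumerate}
\end{obs}

\begin{proof}
The bounds on $\nu_t$ follow from $\norm{f^t(\tau)}\le\norm{\tilde f^t(\tau)}\le1.1\norm{f^t(\tau)}$, and $\theta_L(t)=0$ because norms are at most $n$. In (a), we have $\nu_s(\tau')\ge2^b\sqrt\kappa$ for some $s\le t$ and $\tau'\ge\tau$, and $f^t(\tau)\ge f^s(\tau')$. In (b), we have $\nu_t(\tau)<2^b\sqrt\kappa$.
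\end{proof}

The next observation lets us compare the store with chains of fixed sets of items.

\begin{obs}[Chains]\label{obs:chains}
If $X\subseteq Y$, or just $C_b(X)\subseteq Y$, then $C_b(X)\subseteq C_b(Y)$. For a fixed set $X$ and $y=\sqrt\mu\,|X|/2^b$, we have $\pr[\,|C_b(X)|\ge s\,]\le y^s/\sqrt{s!}$.
\end{obs}

\begin{proof}
Let $X\subseteq Y$. As $q_{b,s}$ is non-decreasing in $s$, induction over the order of arrival shows that the scan of $Y$ accepts every item accepted by the scan of $X$. The weaker assumption suffices because $C_b(C_b(X))=C_b(X)$. The probability is at most $\binom{|X|}{s}\prod_{j\le s}q_{b,j}\le y^s/\sqrt{s!}$.
\end{proof}

The last observation describes how watchers can influence each other.

\begin{obs}[Markers]\label{obs:markers}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item At the end of every step, there are at most $5L$ markers.
\item A watcher that is never a marker has no effect on the other watchers.
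\item Fix all random choices except for the marker bits, and attach a bit to every possible entry. The steps in which a given entry joins and leaves the list depend only on the bits of strictly earlier entries.
\end{enumerate}
\end{obs}

\begin{proof}
A passed entry has $2^m/(4^bn^2)<n$, so $m<5L$, which gives (a). Watchers interact only through the number $m$, which gives (b). For (c), use induction over the order of entries. The contents of a table do not depend on the marker bits. An entry joins the list either in (W2), regardless of the bits, or when an earlier entry of the same watcher runs out of credit. It leaves according to the thresholds and its charges, and the charges are determined by the earlier entries and their bits.
\end{proof}

\section{Analysis}\label{sec:analysis}

In Sections~\ref{sec:space} and~\ref{sec:error}, we analyze one copy. We fix the randomness of the grid and the levels so that $\mathcal G$ holds. Rounded expirations and thresholds are then deterministic.

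\subsection{The space bound}\label{sec:space}

\begin{lemma}[The space bound]\label{lem:space}
With probability at least $1-n^{-3}$, after every step there are at most $40kL$ watchers and $|R|\le(L+1)(47\mu\kappa+5L)$. The copy then takes
$\O(\eps^{-2}L(\log\eps^{-1}+\log^2L)+L^2\log L)$ words.
\end{lemma}

\begin{proof}
Fix a step $t$. Go through all possible entries in the order of the list and reveal their marker bits. By Observation~\ref{obs:markers}(c), we know whether an entry is present at the end of step $t$ before we reveal its bit. The bits of the present entries are therefore an initial segment of a sequence of independent bits with mean $1/k$. If there are at least $40kL$ present entries, the first $40kL$ bits of this sequence contain at most $5L$ ones. By Fact~\ref{fact:bin}, this has probability at most $e^{-5L}\le n^{-7}$.

We turn to the store. By Observation~\ref{obs:levels}(b), at most $4\kappa$ items have expiration above $\theta_0(t)$, which bounds the chains with $b=0$. For $b\ge1$, let $X_a$ be the set of \emph{all} items so far with key $a$ and expiration above $\theta_b(t)$, and let $y_a=\sqrt\mu\,|X_a|/2^b$. The same observation gives $\sum_ay_a^2\le4\mu\kappa$. Let $Y_a=|C_b(X_a)|$ if this is at least two, and $Y_a=0$ otherwise. By Observation~\ref{obs:chains}, the chains retained for $b$ have at most $\sum_aY_a$ items.

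For $z\ge0$, the Cauchy--Schwarz inequality and $e^w-1-w\le w^2e^w/2$ give
\[
\sum_{s\ge2}\frac{z^s}{\sqrt{s!}}
\le\Bigl(\sum_{s\ge2}2^{-s}\Bigr)^{1/2}\Bigl(\sum_{s\ge2}\frac{(2z^2)^s}{s!}\Bigr)^{1/2}
\le z^2e^{z^2}\le e^{2z^2}-1 .
\]
With $z=2y_a$, Observation~\ref{obs:chains} thus yields $\E\,2^{Y_a}\le e^{8y_a^2}$. The variables $Y_a$ are independent, so by Markov's inequality,
\[
\pr\Bigl[\sum_aY_a\ge47\mu\kappa+5L\Bigr]\le e^{32\mu\kappa}\,2^{-47\mu\kappa-5L}\le n^{-5}.
\]
A union bound over $t$ and $b$ proves the first claim.

A credit is a multiple of $n^{-4}$ and at most $n$, so it takes $\O(1)$ words. A value in a table is stored as an index into the grid, in $\O(\log L)$ bits. A watcher therefore takes $\O(\log L)$ words. The second claim follows from $k=\O(\eps^{-2}\log L+L)$ and $\mu\kappa=\O(\eps^{-2}\log\eps^{-1})$.
\end{proof}

\subsection{The error bound}\label{sec:error}

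Fix a query $(a,\tau)$. We may assume that it comes at the end of the stream. We write $f$ for the final vector $f(\tau)$ and $h$ for the final level of $\tau$.

\begin{defn}[Important items, periods, and the clock]\leavevmode
\begin{itemize}
\item An item is \emph{important} if it has key $a$ and expiration at least $\tau$.
\item \emph{Period} $b$ is the possibly empty range of steps $t$ with $\ell_t(\tau)=b$.
\item For a step $t$ in period $b$, the \emph{front} consists of the entries of height less than $b$ and the entries of height $b$ with position at least $\tau$. Let $M_t$ be the number of markers in the front at the end of the step. The \emph{clock} is $\Lambda_t=2^{M_t}/(4^bn^2)$.
\end{itemize}
\end{defn}

The front is a prefix of the list. Hence an entry of height $b$ with position at least $\tau$ is charged at most $\Lambda_t$ in step $t$. From now on, we draw the marker bits in advance, one for each pair of an owner and a phase, and likewise the coins used in (W1). This does not change the distribution of the execution.

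We first bound the total clock. We allow slightly perturbed heights, as Lemma~\ref{lem:bridge} needs them.

\begin{lemma}[The clock]\label{lem:clock}
Suppose that the heights are independent of the other coins and satisfy $\pr[b_i=j]\le2^{1-j}$ for all $i$ and $j$. Then
\[
\E\sum_{t\text{ in period }b}\Lambda_t\le\frac1n+2^{b-9}.
\]
\end{lemma}

\begin{proof}
The steps with $M_t=0$ contribute at most $1/n$. In any other step, consider the last marker of the front, and let $j\le b$ be its height. It has just survived a charge of $2^{M_t-1}/(4^jn^2)$, and $\Lambda_t$ equals $2\cdot4^{j-b}$ times this charge. Its position is at least $\tau$. For $j=b$ this holds by definition, and for $j<b$ the position exceeds $\theta_j(t)\ge\tau$. The charges that a watcher survives during phase $r$ sum to less than $2^r$.

Let $T$ be the last step of period $b$. Suppose that the watcher of item $i$ starts phase $r$ by step $T$ at a position at least $\tau$. Then $e_i\ge\tau$. If $r\ge1$, the following event $B_{i,r}$ also holds: the coins of row $r$ of this watcher sample at least two items $i'\le T$ with key $a_i$ and $\tilde e_{i'}(T)\ge\tau$. Let $B_{i,0}$ be the certain event, and let $\beta_{i,r}$ be the marker bit. We have shown that
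\[
\sum_{t\text{ in period }b}\Lambda_t\le\frac1n+
2\sum_{i\le T:\,e_i\ge\tau}\ \sum_{r=0}^{L}
\mathbf 1[b_i\le b]\,4^{b_i-b}\cdot\beta_{i,r}\cdot2^r\,\mathbf 1[B_{i,r}].
\]
The three factors in each term are independent. The first has mean at most $\sum_{j\le b}2^{1-j}4^{j-b}\le2^{2-b}$, and the second has mean $1/k$. For the third, let $m_i\ge1$ be the coordinate $a_i$ of $\tilde f^T(\tau)$. Then
\[
\sum_r2^r\,\pr[B_{i,r}]\le\sum_r2^r\min\bigl(1,(\gamma m_i/2^r)^2\bigr)\le4\gamma m_i .
\]
By Observation~\ref{obs:levels}(b), the sum of $m_i$ over the items in question is at most $\norm{\tilde f^T(\tau)}^2\le4^{b+1}\kappa$. The expectation is thus at most
\[
\frac1n+2\cdot2^{2-b}\cdot\frac1k\cdot4\gamma\cdot4^{b+1}\kappa
=\frac1n+\frac{2^{b+7}\gamma\kappa}{k}\le\frac1n+2^{b-9}.\qedhere
\]
\end{proof}

The next lemma is the core of the analysis. It says that a watcher bridges the gap between two samples of a heavy key.

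\begin{lemma}[The bridge]\label{lem:bridge}
Let $G$ be a fixed set of at least $2^{b+11}$ important items that arrive in period $b$. With probability at least $31/32$, the set $G$ contains at least two items of height exactly $b$, and the watcher of the first of them is still in the list when the second arrives.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_g$ be the items of $G$. Let $\pi$ be the probability that an item has height $b$, so $2^{-b-1}\le\pi\le\min(2^{-b},1/2)$. For each $i\le g$, independently draw an indicator $Z_i$ with mean $\pi$ and a \emph{substitute height}, distributed as a height conditioned on being different from $b$. In the \emph{real run}, item $t_i$ has height $b$ if $Z_i=1$, and its substitute height otherwise. In the \emph{reference run}, all items of $G$ have their substitute heights. All other coins of the watchers are shared. The reference run, and in particular its clock $\Lambda'_t$, is independent of the indicators. Lemma~\ref{lem:clock} applies to it, since $\pi\le1/2$.

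Call an index $i$ \emph{unsafe} if there is an index $i'$ with $i<i'\le g$ and
\[
\sum_{t_i\le t<t_{i'}}\Lambda'_t>\frac{i'-i}{4}.
\]
Take the first unsafe $i$ with such an $i'$, then the first unsafe index that is at least $i'$, and so on. The resulting ranges $[i,i')$ are disjoint and cover all unsafe indices. So there are at most $4\sum_t\Lambda'_t$ unsafe indices, where the sum is over period $b$.

Let $I<J$ be the first two indices whose indicator is one. We exclude four events.
\begin{enumerate}[label=(\roman*)]
\item \emph{The index $J$ does not exist.} As $g\pi\ge2^{10}$, this has probability at most $2^{-8}$ by Fact~\ref{fact:bin}.
\item \emph{The index $I$ is unsafe.} Given the reference run, each index equals $I$ with probability at most $2^{-b}$. By Lemma~\ref{lem:clock}, the event has probability at most $4/n+2^{-7}$.
\item \emph{Some marker bit of the watcher of $t_I$ is one.} This has probability at most $(L+1)/k\le2^{-8}$.
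\item \emph{For some $r\ge1$ with $I+2^r\le g$, the coins of row $r$ of this watcher sample fewer than two of the items $t_{I+1},\dots,t_{I+2^r}$.} This is impossible for $2^r\le\gamma$. For larger $r$, the number of sampled items is binomial with mean $\gamma$. The event has probability at most $Le^{-\gamma/8}\le1/200$.
\end{enumerate}
These probabilities sum to less than $1/32$. Suppose that none of the events occurs. Before step $t_J$, the two runs differ only in the height of item $t_I$, and its watcher is never a marker in either run. By Observation~\ref{obs:markers}(b), we have $\Lambda_t=\Lambda'_t$ for $t_I\le t<t_J$.

We show by induction over the phases that, in the real run, this watcher stays in the list with position at least $\tau$ until step $t_J$. Phase $0$ starts at such a position. A watcher of height $b$ with such a position is not deleted by (W2) during period $b$. Suppose that phase $r$ ends in a step $t<t_J$, and let $i'\le J$ be the first index with $t_{i'}>t$. Since $I$ is not unsafe,
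\[
2^r\le\sum_{s=t_I}^{t}\Lambda_s\le\frac{i'-I}{4}.
\]
The watcher has therefore seen $i'-I-1\ge2^{r+2}-1\ge2^{r+1}$ later items of $G$. In particular, $r<L$. As (iv) does not occur, row $r+1$ holds two values that are at least $\tau$. Phase $r+1$ thus starts at a position at least $\tau>\theta_b(t)$.
\end{proof}

We also need the accuracy of the estimator on a fixed set.

\begin{lemma}[The estimator]\label{lem:estimator}
For a fixed set $X$ of important items, we have $\bigl|A_h(|C_h(X)|)-|X|\bigr|\le2^{h+4}$ with probability at least $31/32$.
\end{lemma}

\begin{proof}
While the scan waits for its $s$-th acceptance, each item increases the estimate by $1/q_{h,s}$ with probability $q_{h,s}$. This increment has conditional mean $1$ and conditional variance $1/q_{h,s}-1\le2^{h+1}/\sqrt{\mu s}$. The error is thus a martingale, and its variance is the expected sum of these conditional variances.

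The wait for the $s$-th acceptance lasts at most $1/q_{h,s}$ items in expectation. It contributes nothing if $q_{h,s}=1$, and at most $4^{h+1}/(\mu s)$ otherwise. As $\mu\ge1+\ln\kappa$, the values $s\le\kappa$ contribute at most $4^{h+1}$ together. The larger values contribute at most $|X|\,2^{h+1}/\sqrt{\mu\kappa}\le4^{h+1}$, because $|X|\le\norm f\le2^{h+1}\sqrt\kappa$ by Observation~\ref{obs:levels}(b). The variance is at most $8\cdot4^h$, and Chebyshev's inequality gives the claim.
\end{proof}

\begin{lemma}[The error bound]\label{lem:error}
With probability at least $7/8$, the answer of one copy is within $\eps\norm f$ of $f_a$. For $h=0$, it is always exact.
\end{lemma}

\begin{proof}
If $h=0$, all important items are retained in every step, and $A_0(s)=s$. Let $h\ge1$. Since $\tau\le\theta_{h-1}$ at the end, Observation~\ref{obs:levels}(a) gives $\eps\norm f\ge\eps2^{h-2}\sqrt\kappa\ge2^{h+16}$. It suffices to bound the error by $2^{h+16}$.

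\paragraph{(S1) The answer is not too large}
Let $X$ be the set of all important items. By Observation~\ref{obs:chains}, the answer is at most $A_h(|C_h(X)|)$. By Lemma~\ref{lem:estimator}, this exceeds $f_a+2^{h+4}$ with probability at most $1/32$. Answers are non-negative, so we are done if $f_a\le2^{h+15}$. Assume from now on that $f_a>2^{h+15}$.

\paragraph{(S2) Choosing a period}
Number the important items in the order of arrival. Let $N_j$ be the number of those that arrive in periods $0,\dots,j$, with $N_{-1}=0$, and let
\[
x_j=2^{h+15}(3/4)^{h-j}=2^{j+15}(3/2)^{h-j}.
\]
We have $N_h>x_h$. Let $b\ge0$ be the smallest level such that $N_j\ge x_j$ for all $b\le j\le h$. Then $N_{b-1}<\frac34x_b$.

Let $G$ consist of the important items with numbers in $(\frac34x_b,\frac78x_b]$. For $b\le j<h$, let $H_j$ consist of those with numbers in $(\frac78x_j,x_j]$. These sets are deterministic. The items of $G$ arrive in period $b$. The items of $H_j$ arrive after those of $G$, in periods at most $j$. Moreover, $|G|\ge x_b/16\ge2^{b+11}$ and $|H_j|\ge x_j/16$.

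We assume the conclusion of Lemma~\ref{lem:bridge} for $G$, and that every $H_j$ contains two items of height at least $j+1$. By Fact~\ref{fact:bin}, this fails with probability at most
\[
\frac1{32}+\sum_{j<h}2^{-8}(2/3)^{h-j}\le\frac1{32}+\frac1{128}.
\]

\paragraph{(S3) The key stays in the store as the level grows}
Define pair $b$ as the two items given by Lemma~\ref{lem:bridge}, and let $t_0$ be the step in which the second arrives. For $b<j\le h$, define pair $j$ as two items of $H_{j-1}$ of height at least $j$. We claim that in every step $t\ge t_0$, all important candidates of height at least $\ell_t(\tau)$ enter the new store.

Let $j=\ell_t(\tau)$. All these candidates belong to the chain computed for $a$ and $j$, so it suffices to show that both items of pair $j$ are candidates. For $t=t_0$, one of them is the new item and the other owns a watcher. For $t>t_0$ we use induction. If $j=b$, the pair has entered the store in every step since $t_0$. If $j>b$, its items arrived after step $t_0$ and before step $t$. The level of $\tau$ has been at most $j$ so far, so they have entered the store in every step since their arrival. This proves the claim.

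\paragraph{(S4) The answer is not too small}
By (S3), pair $h$ is in the store from the arrival of important item number $x_h$ until the end. Hence the chain computed for $a$ and $h$ is retained in all these steps. Let $X'$ be the set of important items after the first $x_h$. All of them have expiration above $\theta_h$ at all times.

By induction over the steps, the items of $C_h(X')$ that have already arrived are in the store. Indeed, they are candidates, and they form the chain of a prefix of $X'$. By Observation~\ref{obs:chains}, they belong to the retained chain. The chain used by the query therefore contains $C_h(X')$, and it also contains pair $h$. So the answer is at least $A_h(|C_h(X')|)$. By Lemma~\ref{lem:estimator}, except with probability $1/32$, this is at least $f_a-2^{h+15}-2^{h+4}\ge f_a-2^{h+16}$.

The total failure probability is at most $3/32+1/128<1/8$.
\end{proof}

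\subsection{The proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run an odd number $T\ge3$ of independent copies over a common grid and common levels, and return the median answer. The algorithm gives up if a copy exceeds the bounds of Lemma~\ref{lem:space}. We will have $T=\O(L)$, so the probability that this happens or that $\mathcal G$ fails is at most $(T+2)n^{-3}\le\delta/2$. The grid and the levels take $\O(L^4)$ words. By Lemma~\ref{lem:space}, the total space is
\[
\O\bigl(T\eps^{-2}L(\log\eps^{-1}+\log^2L)+L^4\bigr).
\]

Fix an outcome in $\mathcal G$ and a time $\tau$. Let $\pi_a\le1/8$ be the probability that one copy errs by more than $\eps\norm f$ on key $a$. The median errs with probability at most
\[
(4\pi_a)^{T/2}\le8\pi_a2^{-T/2}.
\]
For a single key, $T=\O(\log\delta^{-1})$ makes this at most $\delta/2$.

For all keys at once, we bound $\sum_a\pi_a$. The sum is zero if $h=0$, so let $h\ge1$. Fewer than $\eps^{-2}$ keys have $f_a>\eps\norm f$. On any other key, a copy errs only if its answer is nonzero, which requires a chain of at least two items. By Observation~\ref{obs:chains}, such a key has $\pi_a\le\mu f_a^2/4^h$. Observation~\ref{obs:levels}(b) now gives $\sum_a\pi_a\le\eps^{-2}+4\mu\kappa$, so $T=\O(\log(1/(\eps\delta)))$ suffices.
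\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hh}]
Run the algorithm with accuracy $\eps/10$ for all keys, and report those with $\hat f_a(\tau)\ge0.7\eps\,\nu_t(\tau)$. By Observation~\ref{obs:levels}, this threshold lies between $0.63\eps\norm f$ and $0.85\eps\norm f$. A key with $f_a\ge\eps\norm f$ has estimate at least $0.9\eps\norm f$, and a key with $f_a\le\frac\eps2\norm f$ has estimate at most $0.6\eps\norm f$.
\end{proof}

\subsection{The lower bound}

We use geometrically growing blocks of heavy keys, as in the sliding-window lower bounds of~\cite{BGL18,FSW25}. In the \emph{augmented indexing} problem, Alice has $N$ bits, and Bob has an index and all the bits before it. If Alice sends one message, after which Bob finds the indexed bit with probability $2/3$, then the message needs $\Omega(N)$ bits~\cite{MNSW98,BJKK04}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K=\lfloor\eps^{-2}/9\rfloor$ and $J=\lfloor L/4\rfloor$. Alice splits $KJ^2$ bits into $J$-bit numbers $x_{j,i}$ for $0\le j<J$ and $1\le i\le K$, with the most significant bit first. For each pair $(j,i)$, she inserts $2^j$ copies of a separate key with expiration $n-(j+1)2^J+1+x_{j,i}$. There are at most $n/2$ items, and all expirations exceed $n/2$. She sends the state of the algorithm to Bob.

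Suppose that Bob's bit belongs to $x_{j,i}$. He knows the more significant bits of this number. Let $x$ consist of these bits, followed by a one and then zeros. Bob queries the key of $(j,i)$ at time $\tau=n-(j+1)2^J+1+x$. Its frequency is $2^j$ if his bit is one, and $0$ otherwise. All keys with a larger $j$ have expired, so $\norm{f(\tau)}^2\le K4^{j+1}/3$ and $\eps\norm{f(\tau)}<2^{j-1}$. The answer reveals the bit. Hence the state has $\Omega(KJ^2)=\Omega(\eps^{-2}\log^2n)$ bits.
\end{proof}

\subsection{The second moment}

A fine grid with an accurate sketch at every point would need a factor of $\eps^{-4}$. We instead estimate the differences between successively finer grids, using fewer counters for smaller differences. This is the principle of the difference estimators of Woodruff and Zhou~\cite{WZ21}.

\begin{proof}[Proof of Theorem~\ref{thm:f2}]
Let $m=\lceil\log_2(6/\eps)\rceil$. For $j=0,\dots,m$, maintain a grid with accuracy $2^{-j}$. The grids take $\O(\eps^{-2}L^4)$ words together. With probability at least $1-\delta/2$, all of them satisfy Lemma~\ref{lem:grid}, and we fix such an outcome. For the query $\tau$, write $f=f(\tau)$, let $g_j$ be the rounded vector $\tilde f(\tau)$ of grid $j$, and let $g_{-1}=0$. Then
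\[
\norm{g_j-g_{j-1}}\le3\cdot2^{-j}\norm f,\qquad
\norm{g_j+g_{j-1}}\le4\norm f,\qquad
\norm f^2\le\norm{g_m}^2\le(1+\eps/2)\norm f^2 .
\]

For each $j$, draw $w_j=\lceil2^{15}(m+1)\eps^{-2}4^{-j}\rceil$ independent sign vectors as in Fact~\ref{fact:ams}. For each such $\sigma$ and each point of the grids $j$ and $j-1$, keep the sum of the signs of the items rounded to that point. At query time, these counters give
\[
\langle\sigma,g_j\rangle^2-\langle\sigma,g_{j-1}\rangle^2
=\langle\sigma,g_j-g_{j-1}\rangle\,\langle\sigma,g_j+g_{j-1}\rangle .
\]
This variable has mean $\norm{g_j}^2-\norm{g_{j-1}}^2$. By the Cauchy--Schwarz inequality and Fact~\ref{fact:ams}, its second moment is at most $3\norm{g_j-g_{j-1}}^2\norm{g_j+g_{j-1}}^2\le432\cdot4^{-j}\norm f^4$.

Average the $w_j$ variables for each $j$, and add up the averages. The sum has mean $\norm{g_m}^2$ and variance at most $432\cdot2^{-15}\eps^2\norm f^4$. By Chebyshev's inequality, it is within $\eps\norm f^2/2$ of its mean with probability at least $7/8$. The counters and the sign vectors take $\O(\sum_jw_j4^jL^3)=\O(\eps^{-2}L^3m^2)$ words. The median of $\O(\log\delta^{-1})$ independent repetitions over the same grids proves the theorem.
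\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

\subsection{Discussion of our results}
We have obtained $\ell_2$ point queries and heavy hitters under arbitrary expirations, as asked in~\cite{Blank25}. The leading term of the space bound is optimal up to factors polynomial in $\log\eps^{-1}$ and $\log\log n$. The sketch never uses the current time, and $\tau$ is chosen only at the query. The results therefore hold equally for out-of-order sliding windows of any length and for correlated aggregates.

\subsection{Future research}
The main remaining question is whether the additive $\log^4n$ term can be removed. For constant $\eps$, the complexity lies between $\log n$ and $\log^4n$ words. A smaller grid would narrow the gap but not close it, since Lemma~\ref{lem:bridge} also needs $k=\Omega(\log n)$. For the second moment, it remains open whether the $\widetilde{\O}(\eps^{-2}\log n)$ words known for sliding windows~\cite{FSW25} suffice. Finally, our algorithm sweeps the whole list in every step, and it would be useful to achieve polylogarithmic update time.

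\end{document}
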